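# Global solution of the Björling problem for Willmore surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brander and Wang solved the Björling problem for Willmore surfaces on an unspecified neighbourhood of the initial curve. We prove that the solution exists, as a branched immersion, on every simply connected domain to which the data extend holomorphically. This holds in every codimension, with umbilics allowed, and also for constrained Willmore surfaces. The solution is real analytic away from isolated branch points and is of class $C^{4,1}$ everywhere; this regularity is optimal. We also prove that the Iwasawa decomposition of Brander and Wang fails exactly where the surface meets its dual.

## 1. Introduction

### 1.1 The problem

Let $m\ge3$. Regard $S^m$ as the projective light cone of $\mathbb R^{m+1,1}$, and extend the scalar product complex bilinearly. Let $y$ be a conformal immersion of a plane domain with coordinate $z=u+iv$. Its *canonical lift* $Y$ is the forward lift with $\langle Y_z,Y_{\bar z}\rangle=\frac12$. Its *mean curvature sphere* is $\mathcal S=\operatorname{span}(Y,Y_u,Y_v,Y_{z\bar z})$.

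Write $Y_{zz}=-\frac s2Y+\kappa$ with $\kappa\perp\mathcal S$, and let $D$ be the connection on $\mathcal S^\perp$. The immersion is *constrained Willmore*, with holomorphic multiplier $q$, if
$$D_{\bar z}D_{\bar z}\kappa+\tfrac12\bar s\kappa=\operatorname{Re}(\bar q\kappa).\tag{1}$$
Willmore surfaces are the case $q=0$; see [BPP].

*Björling data* on an open interval $I\subset\mathbb R$ consist of the following real analytic objects:

- a frame $Y_0,\hat Y_0,P_1,P_2,\psi_1,\dots,\psi_{m-2}$ with $Y_0'\equiv P_1\bmod Y_0$, where $Y_0,\hat Y_0$ are forward null vectors with $\langle Y_0,\hat Y_0\rangle=-1$, and the other vectors form an orthonormal basis of $\{Y_0,\hat Y_0\}^\perp$;
- real functions $c_1,\dots,c_{m-2}$ and a complex function $q$.

A *solution* is a smooth conformal immersion near $I$ that satisfies (1), with $q$ extended holomorphically, and satisfies along $I$
$$Y=Y_0,\quad Y_v\equiv P_2\bmod Y_0,\quad \mathcal S=\operatorname{span}(Y_0,\hat Y_0,P_1,P_2),\quad\langle\hat Y_v,\psi_j\rangle=c_j.\tag{2}$$
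Here $\hat Y$ is any section of $\mathcal S$ extending $\hat Y_0$; the choice does not matter.

For $q=0$ this is the general problem of [BW, §8]. The data are *of dual type* if $q=0$ and $c_j=\langle\hat Y_0',\psi_j\rangle=0$ for all $j$. They then describe a sphere congruence with two enveloping curves, as in the main theorem [BW, Theorem 4.1].

We call the data *holomorphic on* a domain $\Omega\supset I$ if the coefficients of the Maurer–Cartan form of the frame, the $c_j$, $\operatorname{Re}q$ and $\operatorname{Im}q$ all extend holomorphically from $I$ to $\Omega$. We write $\Omega^*=\{\bar z:z\in\Omega\}$.

### 1.2 Previous results

For minimal surfaces in $\mathbb R^3$, Schwarz's formula solves Björling's problem on any simply connected domain where the data are holomorphic. The loop group solution for constant mean curvature surfaces in $\mathbb R^3$ [BD] is also global, because the group involved is compact.

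For Willmore surfaces, the best general results known to me are local. Brander and Wang [BW] prove existence and uniqueness, for $q=0$, on some neighbourhood of $I$. This is also the state recorded in the survey [DW1, §8]. Jensen, Musso and Nicolodi [JMN] solve a local, umbilic-free Cauchy problem in $\mathbb R^3$ for the membrane shape equation. For equivariant Willmore surfaces, [DW2, Corollary 5.4 and Remark 5.5] excludes branch points on strips where the surface is already defined.

The obstacle is that the Möbius group is noncompact, so the Iwasawa decomposition exists only on a "big cell". Extension across particular small cells is known for some rank two problems [BRS, HH]. Brander and Wang [BW, §1.2] observe numerically that their surfaces appear smooth at the boundary of the big cell. They expect that the surface and its dual coincide there.

### 1.3 New results

A *branched solution* of (1) on $\Omega$ is a map $y\in C^{4,1}_{\rm loc}(\Omega,S^m)$ with the following properties:

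- outside a closed discrete set $Z\subset\Omega$, it is a real analytic conformal immersion satisfying (1);
- at each $z_1\in Z$, in a stereographic chart, $y=y(z_1)+\operatorname{Re}(\mathbf a(z-z_1)^n)+O(|z-z_1|^{n+1})$, with $n\ge2$ and $\mathbf a\ne0$ isotropic;
- the Willmore density $|\kappa|^2=\langle\kappa,\bar\kappa\rangle$ is locally integrable on $\Omega$.

**Theorem A (global existence).** *Let Björling data be holomorphic on a simply connected domain $\Omega$. Then a solution exists, is unique near $I$, and extends to a branched solution $y$ on all of $\Omega$. There is a holomorphic function $\tau$ on $\Omega\times\Omega^*$ such that $Z=\{z:\tau(z,\bar z)=0\}$ and*
$$\partial_z\partial_{\bar z}\log|\tau(z,\bar z)|=4|\kappa|^2\quad\text{on }\Omega\setminus Z.\tag{3}$$

**Theorem B (dual pairs).** *If the data are moreover of dual type, the dual surface $\hat y$, with $\hat y|_I=[\hat Y_0]$, is constant or extends to a branched Willmore solution on $\Omega$. The holomorphic frame of the boundary potential of [BW, Theorem 4.2] lies in the Iwasawa big cell at $z$ if and only if $y(z)\ne\hat y(z)$.*

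**Theorem C (sharpness).**

(a) *There are data of dual type in $S^3$, holomorphic on a simply connected domain, whose solution has a branch point at which it is not $C^5$.*

(b) *Let $y:\Omega\to S^m\subset\mathbb R^{m+1}$ be a conformal immersion satisfying (1), where $\Omega=\Omega^*$ is simply connected. Then the restrictions to $\Omega\cap\mathbb R$ of $y$ and all its partial derivatives extend meromorphically to $\Omega$.*

**Corollary D.**

(a) *Take an arclength parametrized curve in $\mathbb R^3$ with a unit normal field, and two real functions $H_0,H_1$. Suppose that the geodesic curvature, normal curvature, geodesic torsion, $H_0$ and $H_1$ extend holomorphically to a simply connected domain $\Omega$. Then the Willmore surface through this strip, with mean curvature $H_0$ and conormal derivative of the mean curvature $H_1$, extends to a branched solution $\Omega\to\mathbb R^3\cup\{\infty\}$.*

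(b) *Data with constant coefficients, and constant $c_j$ and $q$, give an unbranched real analytic immersion $\mathbb C\to S^m$. This covers the equivariant surfaces of [BW, §§5–6].*

We use the loop group method of [DPW, He, DW1], the boundary potentials of [BD, BW], and a tau function in the sense of Segal–Wilson and Widom [SW, CGL]. The key observation is the sign in (3). It makes $\log|\tau|$ subharmonic, and this controls every failure of the factorization. The expansions in §5 parallel those of [KS, BR], but are derived directly.

## 2. Notation and standard facts

Let $V$ be the complexification of $\mathbb R^{m+1,1}$. Fix a real basis $e,\hat e,p_1,p_2,\nu_1,\dots,\nu_{m-2}$ with the same scalar products as a Björling frame, and with $e$ forward. Frames are then elements of $O(V)$. Put
$$\epsilon=\tfrac12(p_1-ip_2),\quad V_0=\operatorname{span}(e,\hat e,p_1,p_2),\quad V_1=V_0^\perp,\quad\Pi=\operatorname{span}(e,\bar\epsilon).$$
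The plane $\Pi$ is isotropic, and $\Pi\cap\bar\Pi=\mathbb Ce$. We write $(x\wedge x')x''=\langle x,x''\rangle x'-\langle x',x''\rangle x$.

**Loops.** A *loop* is a holomorphic function of $\lambda\in\mathbb C\setminus\{0\}$. Put $f^*(\lambda)=\overline{f(1/\bar\lambda)}$, and call $f$ *real* if $f^*=f$. Let $J=1$ on $V_0$ and $J=-1$ on $V_1$. A vector loop is *twisted* if $f(-\lambda)=Jf(\lambda)$, and a matrix loop is twisted if $h(-\lambda)=Jh(\lambda)J$. Define
$$\mathcal U=\{\text{twisted vector loops holomorphic at }0\},\qquad\mathcal L=\{f\in\mathcal U:f(0)\in\Pi\}.$$
Let $\mathcal P$ be the group of twisted $O(V)$-valued loops $h$ that are holomorphic at $0$ and satisfy $h(0)\Pi=\Pi$. It preserves $\mathcal U$ and $\mathcal L$.

**Euclidean form of (1).** Let $X$ be a stereographic image of $y$. Put
$$E=2\langle X_z,X_{\bar z}\rangle,\quad\omega=\tfrac12\log E,\quad\mathsf h=X_{zz}^\perp,\quad H=2X_{z\bar z}/E.$$
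Identify $\mathcal S^\perp$ with the normal bundle of $X$ in the usual way. Then
$$\kappa=E^{-1/2}\mathsf h,\qquad s=2\big(\omega_{zz}-\omega_z^2+\langle H,\mathsf h\rangle\big).\tag{4}$$
By the Codazzi equation $D_{\bar z}\mathsf h=\frac12ED_zH$, equation (1) becomes
$$D_{\bar z}D_zH=2E^{-1}\big(\operatorname{Re}(\bar q\mathsf h)-\langle H,\bar{\mathsf h}\rangle\mathsf h\big).\tag{5}$$
Let $\mathsf p$ be the projection onto the tangent plane. Differentiating $\mathsf pH=0$ gives
$$\begin{aligned}\mathsf pH_{z\bar z}&=-\mathsf p_{z\bar z}H-\mathsf p_zH_{\bar z}-\mathsf p_{\bar z}H_z,\\(1-\mathsf p)H_{z\bar z}&=D_{\bar z}D_zH-(1-\mathsf p)\mathsf p_{\bar z}\mathsf p_zH.\end{aligned}\tag{6}$$
Thus $\Delta^2X$ is a real analytic function of $z$ and the derivatives of $X$ of order at most three. By elliptic regularity and Morrey's analyticity theorem [Mo], a $C^{3,1}$ conformal immersion satisfying (1) almost everywhere is real analytic.

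**Extended frames.** A *canonical frame* of $y$ is a real frame $F$ with $Fe=Y$, $F\epsilon=Y_z$ and $FV_0=\mathcal S\otimes\mathbb C$. The structure equations [BPP] read
$$F^{-1}F_z=\alpha=\epsilon\wedge(\hat e-2|\kappa|^2e)+s\,e\wedge\bar\epsilon+\beta+M,\tag{7}$$
where $\beta\in V_1\wedge V_1$ represents $D_z$, and
$$M=2\bar\epsilon\wedge F^{-1}\kappa-2e\wedge F^{-1}D_{\bar z}\kappa\in\Pi\wedge V_1.$$
The conformal Codazzi equation says that the left side of (1) is always real.

If (1) holds, the integrability conditions are preserved by $(\kappa,s)\mapsto(\lambda^{-1}\kappa,\ s+(\lambda^{-2}-1)q)$ for $|\lambda|=1$ [BPP]. Put
$$\alpha_\lambda=\alpha+(\lambda^{-1}-1)M+(\lambda^{-2}-1)q\,e\wedge\bar\epsilon.$$
On a simply connected domain we obtain a real twisted *extended frame* $F$, with $F^{-1}dF=\alpha_\lambda dz+\alpha_\lambda^*d\bar z$, equal to a real analytic canonical frame at $\lambda=1$. It has a holomorphic extension $F(z,w)$ near $w=\bar z$. The loop $\alpha_\lambda^*$ is polynomial in $\lambda$, and its constant term preserves $\Pi$. Integrating in $w$ therefore gives, locally,
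$$F(z,w)^{-1}F(z,w')\in\mathcal P.\tag{8}$$

## 3. Admissible frames and the tau function

Let $\Omega$ be simply connected. A holomorphic family $C(z)$, $z\in\Omega$, of twisted $SO(V)$-valued loops is *admissible* if
$$\xi=C^{-1}C_z=\sum_{j\ge-2}\lambda^j\xi_j(z),\qquad\xi_{-2}=b(z)\,e\wedge\bar\epsilon,\qquad\xi_{-1}\in\Pi\wedge V_1.\tag{9}$$
Put $a(z)=2\langle\xi_0e,\bar\epsilon\rangle$. Since $\Pi$ is isotropic, every $f\in\mathcal L$ satisfies
$$\xi f\in\mathcal U,\qquad(\xi f)(0)\equiv\xi_0f(0)\bmod\Pi.\tag{10}$$
The map $\Pi\to V_0/\Pi$ induced by $\xi_0$ corresponds to a skew form on $\Pi$. It is an isomorphism when $a\ne0$, and is zero when $a=0$.

For $(z,w)\in\Omega\times\Omega^*$, define $\tilde C(w)=C(\bar w)^*$ and $g(z,w)=\tilde C(w)^{-1}C(z)$. Set
$$\mathcal E=C\mathcal U\cap\tilde C\mathcal U^*,\quad\Lambda=\mathcal E\cap C\mathcal L,\quad\tilde\Lambda=\mathcal E\cap\tilde C\mathcal L^*,\quad K=\Lambda\cap\tilde\Lambda.$$
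By Liouville's theorem, scalar products of elements of $\mathcal E$ are independent of $\lambda$. Evaluating them at $0$ and $\infty$ shows that $\Lambda$ and $\tilde\Lambda$ are isotropic.

On the *diagonal* $w=\bar z$, the space $K$ is invariant under $*$. For $|\lambda|=1$, the space $\{f(\lambda):f\in K_{z,\bar z}\}$ is therefore real and isotropic. In Lorentzian signature it has dimension at most one. When it is a line, we denote the corresponding point of $S^m$ by $y_\lambda(z)$.

Let $\pi_+$ be the projection of $L^2(S^1,V)$ onto the nonnegative Fourier modes, and let $\pi_-=1-\pi_+$. The Toeplitz operator $T=\pi_+g\pi_+$ on $\pi_+L^2$ is Fredholm of index zero, because $\det g=1$. Call $(z,w)$ *regular* if $T$ is invertible there. Call $C$ *nondegenerate* if $\dim K=1$ at some regular point. This holds, for example, if $g=1$ at some point.

**Theorem 1.** *Let $C$ be admissible and nondegenerate. Then $y=y_1$ is defined at every point of $\Omega$. If $a\equiv0$, it is constant. Otherwise it is a branched solution of (1) with $q=ab$. In that case the function $\tau$ of Lemma 4 satisfies (3), and*
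$$\{\tau(z,\bar z)=0\}\subset Z\subset\{a(z)\tau(z,\bar z)=0\}.$$

The proof occupies §§3–5.

**Lemma 2.** *At a regular point there is a twisted orthogonal loop $\Phi=Ch_+=\tilde Ch_-$, where $h_+$ is holomorphic at $0$, $h_-$ is holomorphic at $\infty$, and $h_-(\infty)=1$. Moreover*
$$\mathcal E=\Phi V_0,\qquad\Lambda=\Phi h_+(0)^{-1}\Pi,\qquad\tilde\Lambda=\Phi\bar\Pi.$$
*We have $\dim K=1$ if and only if $\det(h_+(0)|_{V_0})=1$.*

*Proof.* Define $h_+x=T^{-1}x$ for constant vectors $x$, and put $h_-=gh_+$. Then $h_--1$ has only negative modes. The identity $h_+=g^{-1}h_-$ shows that the Fourier coefficients of $h_+$ decay faster than any exponential, with bounds depending only on $g$ and $\|h_+\|_{L^2}$. So $h_\pm$ are loops.

They are twisted because $T$ commutes with $f(\lambda)\mapsto Jf(-\lambda)$. They are orthogonal because $\langle h_+x,h_+x'\rangle=\langle h_-x,h_-x'\rangle$ is holomorphic on the Riemann sphere.

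By Liouville's theorem, $\Phi V$ consists of all loops $f$ such that $C^{-1}f$ is holomorphic at $0$ and $\tilde C^{-1}f$ is holomorphic at $\infty$. This gives the three formulas. Finally, two isotropic planes in $V_0$ meet in exactly a line if and only if they lie in different $SO(V_0)$-orbits. The planes $\Pi$ and $\bar\Pi$ do so, and an orthogonal map of determinant $-1$ exchanges the two orbits. ∎

**Lemma 3.** *If $(z,\bar z)$ is not regular, every real null loop $\sigma\in\mathcal E$ is orthogonal to all of $\mathcal E$.*

*Proof.* Choose $0\ne x\in\ker T$. As in Lemma 2, $f=Cx$ is a loop. The function $C^{-1}f$ is holomorphic at $0$, and $\tilde C^{-1}f$ vanishes at $\infty$. By Liouville's theorem, $f$ is orthogonal to $f$, $f^*$ and $\mathcal E$.

For $|\lambda|=1$, the vectors $\operatorname{Re}f(\lambda)$, $\operatorname{Im}f(\lambda)$ and $\sigma(\lambda)$ therefore span a real isotropic space. Hence $\sigma(\lambda)$ is a multiple of $f(\lambda)$ whenever $f(\lambda)\ne0$. The claim follows. ∎

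From now until the end of §5, assume that $C$ is nondegenerate.

**Lemma 4.** *There is a holomorphic function $\tau$ on $\Omega\times\Omega^*$ that vanishes exactly at the nonregular points. The function $\tau T^{-1}$ extends holomorphically to $\Omega\times\Omega^*$, and*
$$\partial_z\log\tau=\operatorname{tr}(T^{-1}\pi_+g\pi_-\xi\pi_+).\tag{11}$$

*Proof.* Put $\tilde\xi(w)=\xi(\bar w)^*$, so that $g_z=g\xi$ and $g_w=-\tilde\xi g$. Choose a regular point $(z_0,w_0)$. Define invertible operators $\mathsf A(z)$ and $\mathsf B(w)$ on $\pi_+L^2$ by
$$\mathsf A_z=-\pi_+\xi\pi_+\mathsf A,\quad\mathsf A(z_0)=1,\qquad\mathsf B_w=\mathsf B\pi_+\tilde\xi\pi_+,\quad\mathsf B(w_0)=T(z_0,w_0)^{-1}.$$
Then $\hat T=\mathsf BT\mathsf A$ equals $1$ at $(z_0,w_0)$, and
$$\hat T_z=\mathsf B\pi_+g\,\pi_-\xi\pi_+\,\mathsf A,\qquad\hat T_w=-\mathsf B\,\pi_+\tilde\xi\pi_-\,g\pi_+\mathsf A.$$
By (9), the operators $\pi_-\xi\pi_+$ and $\pi_+\tilde\xi\pi_-$ factor through the finite-dimensional space of modes $0$ and $1$. Thus $\hat T-1$ is holomorphic with values in the trace class.

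Put $\tau=\det\hat T$. We use three standard properties of Fredholm determinants [Si]: $\det\hat T\ne0$ exactly when $\hat T$ is invertible; $(\det\hat T)\hat T^{-1}$ extends holomorphically; and $d\log\det\hat T=\operatorname{tr}(\hat T^{-1}d\hat T)$. These give the assertions. ∎

The regular set is the complement of the zero set of $\tau\not\equiv0$, so it is connected. By Lemma 2, $\dim K=1$ at every regular point.

**Lemma 5.** *Near any point $P\in\Omega\times\Omega^*$ there is a holomorphic family of loops $\Upsilon(z,w)\in K_{z,w}$ with the following properties.*

(a) *At every regular point other than $P$, the loop $\Upsilon$ has no zeros.*

(b) *We have $\Upsilon_w\in\Lambda$, $\Upsilon_z\in\tilde\Lambda$ and $\Upsilon_{zw}\in\mathcal E$. In particular, $\rho=\langle\Upsilon_z,\Upsilon_w\rangle$ is independent of $\lambda$.*

(c) *At every regular point where $\Upsilon\ne0$ and $a(z)a(\bar w)\ne0$, we have $\rho\ne0$.*

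*If $P$ is regular, we may also take $\Upsilon(P)\ne0$.*

*Proof.* By Lemma 4 and the bounds in the proof of Lemma 2, $\tau h_+$ and $\tau\Phi$ are holomorphic in $(z,w,\lambda)$. The map $\bar\Pi\to V_0/\Pi$ induced by $\tau h_+(0)$ is a holomorphic $2\times2$ matrix, of rank one at regular points.

Choose a row that is not identically zero, and that is nonzero at $P$ if $P$ is regular. Divide its two entries by their greatest common divisor in the ring of germs at $P$. Two coprime germs in two variables have no common zeros near $P$, except possibly $P$. We obtain a holomorphic kernel vector $x(z,w)\in\bar\Pi$ vanishing at most at $P$, and not at $P$ if $P$ is regular. Then $\Upsilon=\tau\Phi x$ satisfies (a) and the last assertion.

Write $\Upsilon=Cf$ with $f\in\mathcal L$. By (10),
$$\Upsilon_w=Cf_w\in C\mathcal L,\qquad\Upsilon_z=C(f_z+\xi f)\in C\mathcal U,\qquad\Upsilon_{zw}\in C\mathcal U.$$
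These statements and their counterparts for $\tilde C$ prove (b).

In the situation of (c) we have $f(0)\ne0$, so $\Upsilon_z\notin\Lambda$ by (10). Thus $\tilde\Lambda=\operatorname{span}(\Upsilon,\Upsilon_z)$. Likewise $\Lambda=\operatorname{span}(\Upsilon,\Upsilon_w)$. If $\rho=0$, then $\Lambda+\tilde\Lambda$ is a three-dimensional isotropic subspace of the nondegenerate four-dimensional space $\mathcal E$. This is impossible. ∎

If $a\equiv0$, then $\xi$ preserves $\mathcal L$. Hence $C\mathcal L$ and $K$ are constant, and Theorem 1 follows in this case. In §§4–5 we assume $a\not\equiv0$.

## 4. The singular set is discrete

Let $\Omega_0=\{z\in\Omega:a(z)\tau(z,\bar z)\ne0\}$.

**Lemma 6.** *On $\Omega_0$, each $y_\lambda$ with $|\lambda|=1$ is a real analytic conformal immersion. Put $q=ab$. In suitable normal frames,*
$$\kappa_\lambda=\lambda^{-1}\kappa,\qquad s_\lambda=s+(\lambda^{-2}-1)q.\tag{12}$$
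*The immersion $y_\lambda$ satisfies (1) with multiplier $\lambda^{-2}q$, and (3) holds on $\Omega_0$.*

*Proof.* On $\Omega_0$, $K$ is a real analytic line bundle with real structure $*$. By Lemma 5 it has a real section $Y$, forward on $S^1$, with $\langle Y_z,Y_z\rangle=0$ and $\langle Y_z,Y_{\bar z}\rangle=\frac12$. The loops $Y,Y_z,Y_{\bar z},Y_{z\bar z}$ span $\mathcal E$, and $Y,Y_{\bar z}$ span $\Lambda$.

The spaces $\Phi V$ and $\mathcal E$ are invariant under $*$. Evaluation at any $\lambda\in S^1$ identifies the real part of $\Phi V$ isometrically with $\mathbb R^{m+1,1}$. We can therefore locally complete $Y,Y_u,Y_v$, inside $\Phi V$, to a real twisted frame
$$F=Ch,\qquad h\in\mathcal P,$$
such that $F(\lambda)$ is a canonical frame of $y_\lambda$ for each $\lambda\in S^1$.

Write $\alpha=F^{-1}F_z$. Since $C$ is holomorphic and $F$ is real,
$$\alpha=h^{-1}\xi h+h^{-1}h_z,\qquad\alpha^*=h^{-1}h_{\bar z}.$$
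Hence $\alpha=\lambda^{-2}\alpha_{-2}+\lambda^{-1}\alpha_{-1}+\alpha_0$. Let $d=\det(h(0)|_\Pi)$. Then $\alpha_{-2}=(b/d)\,e\wedge\bar\epsilon$. By (10),
$$\tfrac12=\langle Y_z,Y_{\bar z}\rangle=\langle\xi_0h(0)e,h(0)\bar\epsilon\rangle=\tfrac12ad.$$
So $\alpha_{-2}=q\,e\wedge\bar\epsilon$. Comparison with (7), using the twisting, gives $\alpha_{-1}=M$ and (12). It also shows that the normal connection is independent of $\lambda$.

The conformal Codazzi equation of $y_\lambda$ now says that
$$\lambda^{-1}\big(D_{\bar z}D_{\bar z}\kappa+\tfrac12(\bar s-\bar q)\kappa\big)+\tfrac12\lambda\bar q\kappa$$
is real for all $\lambda\in S^1$. The bracket must therefore equal $\frac12q\bar\kappa$. This proves (1) for each $y_\lambda$.

It remains to prove (3). We have $g=h^*h^{-1}$, so $T^{-1}\pi_+g=h\pi_+h^{-1}$. Also
$$\partial_{\bar z}(h\pi_+h^{-1})=h[\alpha^*,\pi_+]h^{-1}=-h\pi_+\alpha^*\pi_-h^{-1}.$$
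Differentiate (11), and use that $h$, $h^{-1}$ and $h^{-1}h_z$ preserve $\pi_+L^2$. This gives
$$\partial_{\bar z}\partial_z\log\tau=-\operatorname{tr}(\pi_+\alpha^*\pi_-\alpha\pi_+)=-\operatorname{tr}_V(\bar\alpha_{-1}\alpha_{-1})-2\operatorname{tr}_V(\bar\alpha_{-2}\alpha_{-2}).$$
Now apply the identity
$$\operatorname{tr}_V\big((x_1\wedge x_2)(x_3\wedge x_4)\big)=2\langle x_1,x_4\rangle\langle x_2,x_3\rangle-2\langle x_1,x_3\rangle\langle x_2,x_4\rangle.$$
It yields $\operatorname{tr}_V(\bar MM)=-4|\kappa|^2$ and $\operatorname{tr}_V(\bar\alpha_{-2}\alpha_{-2})=0$. Taking real parts proves (3). ∎

The zeros of $a$ are isolated. By continuity, $\log|\tau(z,\bar z)|$ is therefore subharmonic wherever it is finite.

A meromorphic germ $\phi$ at $0\in\mathbb C^2$ has a formal expansion $\sum_j\phi^{(j)}$ in homogeneous rational functions of degree $j$. Its first nonzero term is the *initial form* $\operatorname{in}\phi$. Initial forms are multiplicative. On the diagonal we write $z=r\mathrm e^{i\theta}$.

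**Lemma 7.** *Let $\phi\not\equiv0$ be a holomorphic germ such that $\log|\phi(z,\bar z)|$ is subharmonic wherever it is finite. Then $\operatorname{in}\phi$ is a monomial $cz^kw^l$. In particular, $\phi(z,\bar z)\ne0$ for small $z\ne0$.*

*Proof.* Let $\operatorname{in}\phi$ have degree $d$. As $t\downarrow0$, the functions $t^{-d}\phi(tz,t\bar z)$ converge locally in $C^2$ to $\operatorname{in}\phi$. Write $\log|\operatorname{in}\phi|=d\log r+\chi(\theta)$. Then $\chi''\ge0$ wherever $\chi$ is finite.

The function $\chi$ attains a finite maximum on the circle. By convexity, the set of maximum points is open as well as closed. Thus the Laurent polynomial $\operatorname{in}\phi(\zeta,\zeta^{-1})$ has constant nonzero modulus on $|\zeta|=1$. It is consequently a unit of $\mathbb C[\zeta,\zeta^{-1}]$, hence a monomial. ∎

Applying Lemma 7 to $\tau$ shows that $\Omega\setminus\Omega_0$ is discrete.

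## 5. The surface at a singular point

Translate a point of $\Omega\setminus\Omega_0$ to $0$. Take $\Upsilon$ and $\rho$ from Lemma 5 at $P=(0,0)$.

Near $P$, the zero set of $\rho$ is contained in that of $zw\tau$. By the analytic Nullstellensatz, $\rho$ divides a power of $zw\tau$. Since $\operatorname{in}\tau$ is a monomial, **$\operatorname{in}\rho$ is a monomial**.

Call a meromorphic germ *tame* if it is a quotient of holomorphic germs whose denominator has a monomial initial form. The homogeneous terms of a tame germ are Laurent polynomials. On the diagonal, a tame germ is a power of $r$ times a function of $(r,\theta)$ that is real analytic up to $r=0$. Its expansion may therefore be differentiated term by term, with remainder estimates uniform in $\theta$.

Since $\tau=cz^k\bar z^l(1+O(r))$ with a tame remainder, (3) gives
$$|\kappa|^2=O(r^{-1}).\tag{13}$$
In particular, $|\kappa|^2$ is integrable near $0$.

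**Step 1: continuity.** Fix $\lambda\in S^1$. Write $\Upsilon=t\,(1,y_\lambda)$, where $t$ is the time component and $y_\lambda\in S^m\subset\mathbb R^{m+1}$. Then $y_\lambda$ is a meromorphic germ, and
$$\rho=t^2\langle\partial_zy_\lambda,\partial_wy_\lambda\rangle.$$
On the diagonal $y_\lambda$ is real and bounded, so it has no terms of negative degree. Let $r^n\gamma(\theta)$ be its first nonconstant term. The lowest order part of the conformality equation reads
$$|\gamma'|=n|\gamma|,\qquad n\langle\gamma,\gamma'\rangle=0.$$
Hence $n\ge1$, and the rational function $|\gamma|^2$ of $\mathrm e^{i\theta}$ is a positive constant. It follows that
$$\operatorname{in}\rho=\tfrac12n^2|\gamma|^2(zw)^{n-1}(\operatorname{in}t)^2.\tag{14}$$
So $\operatorname{in}t$ is a monomial. Thus $y_\lambda$ is tame and extends continuously to $0$.

**Step 2: the leading term.** Let $X$ represent $y_\lambda$ in a stereographic chart centred at this limit, scaled so that $X^{(n)}=r^n\gamma$. The germs $X$, $1/E$, $\mathsf p$, $\mathsf h$ and $H$ are tame.

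The vector $\gamma''+n^2\gamma$ is orthogonal to $\gamma$ and $\gamma'$. The term of degree $n-2$ in $\mathsf h$ is therefore $-\frac14\mathrm e^{-2i\theta}r^{n-2}(\gamma''+n^2\gamma)$. But (4), (12) and (13) give $|\mathsf h|^2=O(r^{2n-3})$. Hence $\gamma''+n^2\gamma=0$, and
$$X^{(n)}=\operatorname{Re}(\mathbf az^n),$$
where $\mathbf a\ne0$ is isotropic by conformality. Consequently
$$\mathsf p=\mathsf p(0)+O(r),\qquad\mathsf h=O(r^{n-1}),\qquad H=O(r^{1-n}).\tag{15}$$

**Step 3: the value at $0$.** Equations (4) and (15) give
$$s_\lambda=\frac{1-n^2}{2z^2}+O(r^{-1}).$$
Since $q$ is holomorphic at $0$, (12) shows that $n$ is independent of $\lambda\in S^1$. By (14), so are the exponents in $\operatorname{in}t$. The Taylor coefficients of $\Upsilon$ are loops, so for some $k,l$,
$$\Upsilon(z,\bar z)=z^k\bar z^l(\sigma+O(r)),\tag{16}$$
locally uniformly in $\lambda\ne0$, where $\sigma$ is a loop without zeros on $S^1$.

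Passing to the limit gives $\sigma\in K_{0,0}$. Thus $y_\lambda(0)$ is defined in the sense of §3, and it equals the limit from Step 1. Moreover, $y_\lambda(r\mathrm e^{i\theta})$ is jointly real analytic in $(r,\theta,\lambda)$ up to $r=0$.

**Step 4: regularity.** After a similarity, write $X=(f,\phi)\in\mathbb C\times\mathbb R^{m-2}$, with $f=z^n+O(r^{n+1})$ and $\phi=O(r^{n+1})$. Conformality means $\partial_zf\,\partial_z\bar f+\langle\phi_z,\phi_z\rangle=0$. Its terms of degrees $2n-1$ and $2n$ give
$$f^{(n+1)}=cz^{n+1},\qquad nz^{n-1}\partial_z\overline{f^{(n+2)}}=-\big\langle\partial_z\phi^{(n+1)},\partial_z\phi^{(n+1)}\big\rangle.\tag{17}$$
In particular, $E=n^2|z|^{2n-2}(1+\ell+O(r^2))$ for a real linear function $\ell$.

Let $H'=2\phi_{z\bar z}/E$ denote the last $m-2$ components of $H$. By (5), (6) and (15), the normal part of $H_{z\bar z}$ is $O(r^{1-n})$, and its tangential part is $O(r^{-n})$. The last $m-2$ components of a tangent vector are $O(r)$ times its length. Therefore
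$$H'_{z\bar z}=O(r^{1-n}).$$
The terms of $H'$ of degrees $j=1-n$ and $j=2-n$ are thus harmonic, so they are combinations of $z^j$ and $\bar z^j$. Multiplying by $E/2$, we find that the terms of degrees $n-1$ and $n$ in $\phi_{z\bar z}$ are polynomials.

A homogeneous Laurent polynomial of positive degree whose Laplacian is a polynomial is itself a polynomial, as one checks on monomials. So $\phi^{(n+1)}$ and $\phi^{(n+2)}$ are polynomials.

If $n\le2$, then (17) shows that $\partial_z\overline{f^{(n+2)}}$ is a polynomial divided by at most one factor of $z$. The $z$-derivative of a Laurent polynomial contains no term $z^{-1}\bar z^j$. Hence $f^{(n+2)}$ is also a polynomial in this case.

We have proved that $X$ is a polynomial plus a remainder whose derivatives of order $j$ are $O(r^{N-j})$. Here $N=n+2$ if $n\ge3$, and $N=n+3$ if $n\le2$. Such a map is $C^{N-1,1}$. For $n\ge2$ it is therefore $C^{4,1}$. For $n=1$ it is a $C^{3,1}$ conformal immersion, and so is real analytic by §2.

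**Step 5: if $n=1$, then $\tau(0,0)\ne0$.** When $n=1$, every $y_\lambda$ is an analytic immersion near $0$. On the ray $z=r>0$, the canonical section $Y=\pm\Upsilon/\sqrt{2\rho}$ and its derivative $Y_{z\bar z}$ are Laurent series in $r$ whose coefficients are loops.

Both series are bounded as $r\to0$ for each $\lambda\in S^1$. Their principal parts therefore vanish identically in $\lambda$. The limits belong to $\mathcal E_{0,0}$. The first limit is real and null, and the scalar product of the two is $-\frac12$. By Lemma 3, $(0,0)$ is regular.

Let $Z$ be the set of points of $\Omega\setminus\Omega_0$ with $n\ge2$. Formula (3) extends to $\Omega\setminus Z$ by continuity. This completes the proof of Theorem 1. ∎

## 6. Proofs of Theorems A and B and Corollary D

### Proof of Theorem A

Let $F_0$ be the given frame. After a Möbius transformation, $F_0(u_0)=1$ for some $u_0\in I$. Put $A=F_0^{-1}F_0'$ and $Q=q\,e\wedge\bar\epsilon$, and define
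$$B=\sum_j\Big(\langle P_1'-iP_2',\psi_j\rangle\,\bar\epsilon-\tfrac12\big(\langle\hat Y_0',\psi_j\rangle-ic_j\big)e\Big)\wedge\nu_j.$$
This is the unique element of $\Pi\wedge V_1$ such that $B+\bar B$ is the $V_0\wedge V_1$ part of $A$ and $\langle i(B-\bar B)\hat e,\nu_j\rangle=c_j$ for all $j$.

For a canonical frame $F$, the $V_0\wedge V_1$ parts of $F^{-1}F_u$ and $F^{-1}F_v$ are $M+\bar M$ and $i(M-\bar M)$. Hence (2) is equivalent to the following conditions on $h=F_0^{-1}F|_I$:
$$he=e,\qquad hV_0=V_0,\qquad h\Pi=\Pi,\qquad hMh^{-1}=B.\tag{18}$$

Extend the real loop
$$\xi=A+(\lambda^{-1}-1)B+(\lambda-1)\bar B+(\lambda^{-2}-1)Q+(\lambda^2-1)\bar Q$$
holomorphically from $I$ to $\Omega$. Solve $C_z=C\xi$ with $C(u_0)=1$. Then $C$ is admissible, with $a=1$ and $b=q$. On $I$ it is real, and it equals $F_0$ at $\lambda=1$. In particular $g(u,u)=1$ for $u\in I$, so $C$ is nondegenerate and $I\subset\Omega_0$.

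Theorem 1 gives a branched solution $y$ on $\Omega$ with multiplier $q$. It satisfies (3), and $Z=\{\tau(z,\bar z)=0\}$.

*Initial conditions.* Let $F=Ch$ be the frame from Lemma 6. On $I$, the loop $h\in\mathcal P$ is real, hence independent of $\lambda$. It preserves $V_0$, $\Pi$ and $\Pi\cap\bar\Pi=\mathbb Ce$. Both $Y|_I$ and $Y_0$ are forward and have unit speed, so $he=e$. The coefficient of $\lambda^{-1}$ in
$$F^{-1}F_u=h^{-1}\xi h+h^{-1}h'\tag{19}$$
gives $M=h^{-1}Bh$. Thus (18) holds.

*Uniqueness.* Take any solution. It is real analytic by §2, and its canonical frame defines a matrix $h$ satisfying (18). Let $F$ be its extended frame with $F(u_0)=h(u_0)$.

Equation (19) holds on $I$ at $\lambda=1$. By (2), $h\bar\epsilon\equiv\bar\epsilon\bmod e$, so $h$ commutes with $Q$. Together with (18), this shows that (19) holds for all $\lambda$. Hence $F=Ch$ on $I$. For $z$ near $I$, (8) gives
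$$F(z,\bar z)\mathcal L=F(z,z)\mathcal L=C(z)\mathcal L.$$
The real loop $Fe$ therefore belongs to $K_{z,\bar z}$, and the solution equals $y$ near $I$. ∎

### Proof of Theorem B

For data of dual type, $Q=0$ and $B\in\bar\epsilon\wedge V_1$. So $C$ remains admissible and nondegenerate when $e$ and $\hat e$ are interchanged. Denote the resulting objects by $\hat\Pi=\operatorname{span}(\hat e,\bar\epsilon)$, $\hat{\mathcal L}$, $\hat\Lambda$, $\hat K$ and $\hat y$. The space $\mathcal E$ and the operator $T$ are unchanged.

By Theorem 1, $\hat y$ is constant or a branched Willmore solution on $\Omega$. It equals $[\hat Y_0]$ on $I$, where $g=1$. Wherever $y$ and $\hat y$ are both immersed, their mean curvature spheres are both obtained by evaluating $\mathcal E$ at $\lambda=1$. Thus $\hat y$ is the dual surface.

Let $R$ be the real loop with $R\epsilon=\lambda\epsilon$ and $R\bar\epsilon=\lambda^{-1}\bar\epsilon$ that fixes $e$, $\hat e$ and $V_1$. On $I$, put $\varrho=\langle\hat Y_0',P_1+iP_2\rangle$. Then
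$$R^{-1}\xi R=A+(\lambda^{-1}-1)\,\epsilon\wedge(\hat e+\varrho e)+(\lambda-1)\,\bar\epsilon\wedge(\hat e+\bar\varrho e).$$
This is the boundary potential of [BW, Theorem 4.2], so its holomorphic frame is $R^{-1}CR$.

The big cell of [BW] consists of products $F'h'$ of loops twisted by the reflection in $V'=\{e,\hat e\}^\perp$. Here $F'$ takes values in $SO^+(m+1,1)$ on $S^1$, the factor $h'$ is holomorphic in the unit disc, and $h'(0)$ preserves the lines $\mathbb Ce$ and $\mathbb C\hat e$. The further normalization of $h'(0)$ in [BW] is achieved by moving a real constant into $F'$. If the product is holomorphic for $\lambda\ne0$, so are both factors, by reflection in $S^1$.

Over the even entire functions, $R^{-1}\mathcal L$ is generated by $e,\lambda V',\lambda^2\hat e$, and $R^{-1}\hat{\mathcal L}$ by $\hat e,\lambda V',\lambda^2e$. The conditions on $h'$ say exactly that it preserves both modules. Hence $R^{-1}C(z)R$ lies in the big cell if and only if
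$$C(z)=Fh^{-1},\qquad h\mathcal L=\mathcal L,\qquad h\hat{\mathcal L}=\hat{\mathcal L},\tag{20}$$
for a real twisted loop $F$ with values in $SO^+(m+1,1)$ on $S^1$.

If (20) holds, then $Fe\in K$ and $F\hat e\in\hat K$, so $y(z)\ne\hat y(z)$.

Conversely, suppose $y(z)\ne\hat y(z)$. Then there are real loops $Y\in K$ and $\hat Y\in\hat K$, forward on $S^1$, with $\langle Y,\hat Y\rangle=-1$. By Lemma 3, $(z,\bar z)$ is regular. By Lemma 2, $\Lambda\cap\hat\Lambda$ is a null line in $\mathcal E$, orthogonal to $Y$ and $\hat Y$. We can therefore choose a real twisted frame $F$ of determinant one, with columns in $\Phi V$, such that
$$Fe=Y,\qquad F\hat e=\hat Y,\qquad F\bar\epsilon\in\Lambda\cap\hat\Lambda.$$
Then $F\Pi=\Lambda$ and $F\hat\Pi=\hat\Lambda$. So $h=C^{-1}F$ is holomorphic at $0$, and $h(0)$ preserves $\Pi$ and $\hat\Pi$. This gives (20). ∎

### Proof of Corollary D

(a) Identify $\mathbb R^3$ with the real part of $V'$. Let $x$ be the curve, $\mathbf n$ the normal and $\mathbf c$ the conormal. For a vector field $\mathbf v$ along $x$, put $\tilde{\mathbf v}=\mathbf v+\langle\mathbf v,x\rangle\hat e$. The Euclidean problem corresponds to $q=0$, $c_1=H_1$ and the frame
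$$Y_0=e+x+\tfrac12|x|^2\hat e,\qquad\hat Y_0=\hat e+H_0\tilde{\mathbf n}+\tfrac12H_0^2Y_0,$$
$$P_1=\widetilde{x'},\qquad P_2=\tilde{\mathbf c},\qquad\psi_1=\tilde{\mathbf n}+H_0Y_0.$$
Its Maurer–Cartan coefficients are polynomials in $H_0$, $H_0'$ and the three invariants of the strip. So Theorem A applies.

(b) Take $\Omega=\mathbb C$. Since $\xi$ is a real loop independent of $z$, we have $y(z+t)=\exp(tA)y(z)$ for real $t$. The discrete set $Z$ is invariant under real translations, so it is empty. ∎

## 7. Proof of Theorem C

### Part (a)

Let $m=3$ and $\nu=\nu_1$. We construct a surface that agrees to fifth order with an inverted Enneper end, and then realize it by holomorphic Björling data.

**The model.** Let $\delta$ be the loop with $\delta e=\lambda^{-2}e$, $\delta\hat e=\lambda^2\hat e$ and $\delta|_{V'}=1$. Put
$$\xi^\circ=\epsilon\wedge\hat e+4\lambda^{-1}\bar\epsilon\wedge\nu,\qquad C^\circ=\delta\exp(z\xi^\circ).$$
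For $x\in V'$, let $\iota(x)=\hat e+x+\frac12\langle x,x\rangle e$. Expanding the exponential gives
$$C^\circ e=-\tfrac16z^4R\,\iota(\lambda^{-1}\Psi),\qquad\Psi=-6\big(z^{-3}\epsilon+z^{-2}\nu-\tfrac43z^{-1}\bar\epsilon\big).$$

For $z\ne0$, we claim that the real null loop $Y^\circ=R\,\iota(\lambda^{-1}\Psi+\lambda\bar\Psi)$ lies in $C^\circ\mathcal L$. The difference
$$Y^\circ-R\,\iota(\lambda^{-1}\Psi)=\lambda R\bar\Psi+\big(\langle\Psi,\bar\Psi\rangle+\tfrac12\lambda^2\langle\bar\Psi,\bar\Psi\rangle\big)e$$
lies in $\delta\hat{\mathcal L}$. Since $\xi^\circ$ preserves $\hat{\mathcal L}$, this difference equals $C^\circ f$ for some $f\in\hat{\mathcal L}$. Moreover
$$\langle f,e\rangle=\langle Y^\circ,C^\circ e\rangle=\tfrac1{12}z^4\lambda^2\langle\bar\Psi,\bar\Psi\rangle$$
vanishes at $\lambda=0$. Hence $f(0)\in\mathbb C\bar\epsilon\subset\Pi$, which proves the claim.

The lift $r^6Y^\circ$ is real analytic in $(r,\theta,\lambda)$ up to $r=0$, where it equals $18e$. Put $y_\lambda^\circ=[Y^\circ(\lambda)]$. In a stereographic chart centred at $[e]$, the map $y_1^\circ$ is $x/|x|^2$, where $x=-(\Psi+\bar\Psi)/6$. We have
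$$|z|^6|x|^2=1+2|z|^2-\tfrac13\big(z^3/\bar z+\bar z^3/z\big)+\tfrac{16}9|z|^4.$$
The $\bar\epsilon$-coefficient of $|z|^6x$ is $z^3-\frac43z^2\bar z^3$. So the $\bar\epsilon$-coefficient of $x/|x|^2$ is
$$z^3-2z^4\bar z-z^2\bar z^3+\frac{z^6}{3\bar z}+O(r^7).\tag{21}$$
Its term of degree five is not a polynomial. Any map that agrees with $y_1^\circ$ up to $O(r^6)$ therefore fails to be $C^5$ at $0$.

**The perturbation.** Let
$$\mathfrak a=\mathbb C\lambda^{-1}\bar\epsilon\wedge\nu\ \oplus\ (V_0\wedge V_0)\ \oplus\ \lambda(V_0\wedge\nu),$$
and let $\Gamma$ be the group generated by $\exp\mathfrak a$. It contains $SO(V_0)$, which acts transitively on nonzero null vectors. Hence it contains
$$\mathsf x=\exp(\sqrt2\lambda^{-1}e\wedge\nu),\qquad\hat{\mathsf x}=\exp(-\sqrt2\lambda\,\hat e\wedge\nu).$$
The product $\mathsf x\hat{\mathsf x}\mathsf x$ sends $e,\hat e,\nu$ to $\lambda^2\hat e,\lambda^{-2}e,-\nu$, and fixes $p_1,p_2$. Let $\mathsf j\in SO(V_0)$ interchange $e$ and $\hat e$, fix $p_1$, and negate $p_2$. Then $(\mathsf j\mathsf x\hat{\mathsf x}\mathsf x)^2=\delta^{-2}$, so $\delta^{-2}\in\Gamma$.

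Concatenating reparametrized one-parameter subgroups, we obtain a smooth map $\xi^1:[0,1]\to\mathfrak a$ with two properties. It equals $\xi^\circ$ near $0$, and the solution of $C'=C\xi^1$ with $C(0)=\delta$ has $C(1)=\delta^{-1}=\delta^*$.

Approximate $z^{-11}(\xi^1-\xi^\circ)$ uniformly on $[0,1]$ by an $\mathfrak a$-valued polynomial $\eta$. Define $C$ on $\mathbb C$ by
$$C_z=C(\xi^\circ+z^{11}\eta),\qquad C(0)=\delta.$$
This frame is admissible for both $\Pi$ and $\hat\Pi$, with $b=0$ and $a(0)=1$.

For a good enough approximation, $g(0,1)$ is as close to $1$ on $S^1$ as we wish. We may then choose a real $w_1$ near $1$ such that $a(w_1)\ne0$, the point $(0,w_1)$ is regular, and $K,\hat K$ are nonorthogonal lines there. In particular, Theorem 1 gives a branched Willmore solution $y$ on $\mathbb C$.

**Comparison with the model.** We have $C^{-1}C^\circ=1+O(r^{12})$, uniformly on $S^1$. For small $z\ne0$, let $Y$ be the real generator of $K_{z,\bar z}$ whose time component is $1$ at $\lambda=1$. By (16), or by Lemma 5 if $0\in\Omega_0$, its time component on $S^1$ stays between two positive constants. The same is true of $r^6Y^\circ$.

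Write $Y=Cf$ and $r^6Y^\circ=C^\circ f^\circ$, with $f,f^\circ\in\mathcal L$. The entire function $\langle f,f^\circ\rangle$ vanishes at $0$, so it has mean zero on $S^1$. Therefore
$$\int_{S^1}\langle Y,r^6Y^\circ\rangle\,|d\lambda|=O(r^{12}).$$
Since $\langle(1,y_\lambda),(1,y_\lambda^\circ)\rangle=-\frac12|y_\lambda-y_\lambda^\circ|^2$, we obtain
$$\int_{S^1}|y_\lambda-y_\lambda^\circ|^2\,|d\lambda|=O(r^{12}).$$
Both maps are real analytic in $(r,\theta,\lambda)$ up to $r=0$. Their Taylor coefficients in $r$ thus agree through degree five for every $\lambda\in S^1$. By (21), $y$ has a branch point at $0$ and is not $C^5$ there.

**Björling data.** Consider the complex line
$$\zeta\longmapsto(z,w)=\big(\tfrac12w_1(1+i\zeta),\ \tfrac12w_1(1-i\zeta)\big).$$
Real values of $\zeta$ give points of the diagonal, and $\zeta=i$ gives $(0,w_1)$. Consider the set of $\zeta$ for which $\tau(z,w)a(z)a(\bar w)\ne0$ and $K\not\perp\hat K$. It is open and contains $i$, and by the identity theorem its complement is countable. It therefore contains a convex neighbourhood $\Omega$ of a segment from $i$ to the real axis. Put $I=\Omega\cap\mathbb R$, and use $\zeta=u+iv$ as the conformal coordinate.

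By Lemma 5, near each corresponding point $(z,w)$ there are holomorphic sections $Y\in K$ and $\hat Y\in\hat K$, with $Y$ canonically normalized and $\langle Y,\hat Y\rangle=-1$. Evaluate them at $\lambda=1$. Put
$$P_1=Y_u+\langle Y_u,\hat Y\rangle Y,\qquad P_2=Y_v+\langle Y_v,\hat Y\rangle Y,$$
with complexified derivatives, and complete the frame by a unit vector $\psi_1$. This frame is unique up to signs, so it continues holomorphically over $\Omega$.

On $I$ the frame is real, and we choose $Y$ forward. Since $\hat Y_z,\hat Y_w\in\mathcal E$ and $b=0$, it defines Björling data of dual type that are holomorphic on $\Omega$. By uniqueness and analytic continuation, their branched solution is $\zeta\mapsto y(\frac12w_1(1+i\zeta))$. This map is not $C^5$ at $\zeta=i$. ∎

### Part (b)

Let $F$ be an extended frame of $y$ of determinant one. Define $g$, $K$ and regularity on $\Omega\times\Omega^*$ using $F(z,\bar z)$ and $F(\bar w,w)^*$ in place of $C(z)$ and $\tilde C(w)$. Neither $K$ nor regularity changes when the two frames are multiplied on the right by elements of $\mathcal P$ and $\mathcal P^*$, respectively.

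Near $z_1\in\Omega$, the frame $z\mapsto F(z,\bar z_1)$ is admissible. By (8), it differs from $F(z,\bar z)$ by a right factor in $\mathcal P$. Locally, then, $K$ and regularity come from a pair of admissible frames. The proofs of Lemmas 2, 4 and 5(a) do not use any relation between the two frames.

On the diagonal we have $g=1$ and $K=\mathbb CFe$. Starting there and proceeding along chains of bidiscs, we find that the nonregular points form a proper analytic subset of $\Omega\times\Omega^*$. Off this subset $\dim K=1$, and near every point $K$ has a holomorphic section that is generically nonzero.

Evaluate these sections at $\lambda=1$ and divide by their time components. By connectedness, no time component vanishes identically. The quotients fit together to a meromorphic function on $\Omega\times\Omega^*$, which is holomorphic near the diagonal and equals $y$ there. Since $\Omega=\Omega^*$, we can restrict this function and its derivatives to the connected curve $w=z$. These restrictions are the required meromorphic extensions. ∎

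## References

[BD] D. Brander, J. Dorfmeister, *The Björling problem for non-minimal constant mean curvature surfaces*, arXiv:0908.3274.

[BPP] F. Burstall, F. Pedit, U. Pinkall, *Schwarzian derivatives and flows of surfaces*, Contemp. Math. 308 (2002), 39–61.

[BR] Y. Bernard, T. Rivière, *Singularity removability at branch points for Willmore surfaces*, Pacific J. Math. 265 (2013).

[BRS] D. Brander, W. Rossman, N. Schmitt, *Holomorphic representation of constant mean curvature surfaces in Minkowski space: consequences of non-compactness in loop group methods*, arXiv:0804.1596.

[BW] D. Brander, P. Wang, *On the Björling problem for Willmore surfaces*, J. Differential Geom. 108 (2018), 411–457; arXiv:1409.3953.

[CGL] M. Cafasso, P. Gavrylenko, O. Lisovyy, *Tau functions as Widom constants*, Comm. Math. Phys. 365 (2019).

[DPW] J. Dorfmeister, F. Pedit, H. Wu, *Weierstrass type representation of harmonic maps into symmetric spaces*, Comm. Anal. Geom. 6 (1998), 633–668.

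[DW1] J. Dorfmeister, P. Wang, *Willmore surfaces in spheres via loop groups: a survey*, arXiv:2405.10831.

[DW2] J. Dorfmeister, P. Wang, *Equivariant primitive harmonic maps into k-symmetric spaces, with applications to Willmore surfaces*, arXiv:2406.19265.

[He] F. Hélein, *Willmore immersions and loop groups*, J. Differential Geom. 50 (1998), 331–385.

[HH] L. Heller, S. Heller, *Higher solutions of Hitchin's self-duality equations*, arXiv:1801.02402.

[JMN] G. Jensen, E. Musso, L. Nicolodi, *The geometric Cauchy problem for the membrane shape equation*, J. Phys. A 47 (2014).

[KS] E. Kuwert, R. Schätzle, *Branch points of Willmore surfaces*, Duke Math. J. 138 (2007).

[Mo] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I*, Amer. J. Math. 80 (1958), 198–218.

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.

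[SW] G. Segal, G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985), 5–65.
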